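\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathcal N}
\newcommand{\g}{\mathcal G}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Aut}{\operatorname{Aut}_g(\mathcal N)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Quasisymmetric maps on rigid Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie conjectured that quasisymmetric maps on a Carnot group are biLipschitz unless the group is Euclidean or Heisenberg. We prove this for all Carnot groups outside two explicit classes, and in particular for free Carnot groups. On the two remaining classes we prove it for every map whose Pansu differential stays in one connected component of the group of graded automorphisms.
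\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 22E25, 30L10, 53C17.}

\section{Introduction}

This paper concerns quasisymmetric maps on Carnot groups with a Carnot metric. Non-rigid groups are by now well understood in this respect. We treat the rigid ones, with no smoothness assumption on the maps.

Let $N$ be a Carnot group with Lie algebra $\n=V_1\oplus\cdots\oplus V_s$. It is \emph{rigid} if its local $C^2$ contact maps form a finite dimensional family. A bijection $F:N\to N$ is a $(K,C)$-\emph{quasi-similarity} if
\[
 \frac CK\,d(p,q)\le d(F(p),F(q))\le CK\,d(p,q)\qquad(p,q\in N).
\]
Following \cite{X}, we call $N$ \emph{quasisymmetrically rigid} if each $\eta$-quasisymmetric homeomorphism of $N$ is a $(K,C)$-quasi-similarity with $K$ depending only on $\eta$ and $N$. The main theorem of \cite{X} establishes this for non-rigid groups other than Euclidean groups and certain quotients of products of real or complex Heisenberg groups. Xie conjectured \cite[Conjecture 1.4]{X1} that, among all Carnot groups, only the Euclidean and Heisenberg groups carry quasisymmetric maps that are not biLipschitz.

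Two further classes of groups escape our methods. To describe them, let $\Aut$ be the group of graded automorphisms of $\n$, and let $\mathcal D$ be its Lie algebra.

A rigid Carnot group is of \emph{permuting type} if $\Aut$ acts irreducibly on $V_1$ and permutes the isotypic components of the $\mathcal D$-module $V_1\otimes\C$ non-trivially.

A rigid Carnot group is of \emph{spherical type} if the following hold:\newline
(1) $s\ge3$, $\dim V_1\ge 3$, and $\Aut$ is disconnected;\newline
(2) $[\mathcal D,\mathcal D]$ is simple of real rank one and acts irreducibly on $V_1\otimes\C$;\newline
(3) the lowest restricted weight space of $V_1$ is a line.

Our main result is the following.

\begin{Th}\label{main}
A Carnot group is quasisymmetrically rigid unless it belongs to one of these classes:\newline
(1) Euclidean groups and Heisenberg groups;\newline
(2) groups of permuting type;\newline
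(3) groups of spherical type.
\end{Th}

The groups in (1) are true exceptions. We do not know whether (2) or (3) contains one, so we do not obtain the full conjecture. The next theorem covers these two classes as well. It shows that the differential of a counterexample would have to switch between components of $\Aut$.

\begin{Th}\label{component}
Let $N$ be any Carnot group that is neither Euclidean nor Heisenberg, and let $F:N\to N$ be $\eta$-quasisymmetric. If the Pansu differential of $F$ lies almost everywhere in one connected component of $\Aut$, then $F$ is a $(K,C)$-quasi-similarity, with $K$ depending only on $\eta$ and $N$.
\end{Th}

\begin{Cor}\label{cor}
Let $N$ be neither Euclidean nor Heisenberg. Then $N$ is quasisymmetrically rigid in each of the following cases:\newline
(1) $\Aut$ is connected;\newline
(2) $\Aut$ acts on $V_1$ as $GL(V_1)$, for example if $N$ is free;\newline
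(3) $s=2$ and $V_1\otimes\C$ is an irreducible $\mathcal D$-module;\newline
(4) $\n$ is the nilradical of a maximal parabolic subalgebra of a split real simple Lie algebra.
\end{Cor}

The closest earlier results are these. Le Donne and Xie \cite{LX} proved the conjecture when $V_1$ is reducible under $\Aut$. Kleiner, M\"uller and Xie proved it for all non-rigid groups \cite{KMX2}, for products \cite{KMX1}, and for groups of unipotent upper triangular matrices \cite{KMX4}. The case where graded automorphisms are conformal goes back to Pansu \cite{P} and Capogna and Cowling \cite{CC}. On a general rigid group, smooth quasisymmetric maps are affine \cite{CO}, and contact diffeomorphisms of class $C^2$ \cite{OW} or $C^1$ \cite{A,Le} are smooth. To our knowledge the conjecture was open even for the free group of step three on two generators. Switching between components does occur for related differential inclusions in the plane and in the Heisenberg group \cite{KMSX}.

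Our proofs start from the approximation theorem of \cite{KMX1}. Section \ref{prelim} recalls it, with the other results we quote. Section \ref{poly} contains criteria involving polynomials. Sections \ref{relations}, \ref{faces} and \ref{positive} give three independent sufficient conditions for rigidity, in terms of the relations of $\n$, its subalgebras and its homology. In Section \ref{proofs} we show that one of the three applies and deduce the theorems.

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and quasisymmetric maps}

Put $n=\dim N$ and $\nu=\sum_i i\dim V_i$. We write $\delta_r$ for the dilations, $\ell_h$ for left translation by $h$, $B_R$ for the ball of radius $R$ about the identity, $|S|$ for Haar measure, and $\pi:N\to V_1$ for the abelianization. Elements of $\n$ are left invariant vector fields, and we use them to identify all tangent spaces with $\n$. For $\xi\in V_1^*\otimes\C$, the function $\exp(\xi\circ\pi)$ is denoted by $e^\xi$. Convergence in measure always means convergence in measure on every bounded set.

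An $\eta$-quasisymmetric homeomorphism $F$ of $N$ has the following properties \cite{P,HK}; see also \cite[Section 2]{KMX1}.

(Q1) The Pansu differential $dF$ exists almost everywhere and lies in $\Aut$. The sign of $\det dF$ is constant. The distortion $\|dF\|\,\|(dF)^{-1}\|$ is at most $\eta(1)$, the norms being taken on $V_1$.

(Q2) $F$ is locally H\"older and belongs to $W^{1,p}_{\rm loc}$ for some $p>\nu$. For measurable $S$ we have $|F(S)|=\int_S|\det dF|$. If $S$ lies in a ball $B$, then $|F(S)|/|F(B)|\le C(|S|/|B|)^c$, where $C,c>0$ depend only on $\eta$.

\subsection{Differential forms and mollification}

Covectors dual to $V_i$ have weight $i$, and weights add under wedge products. The Pansu pullback of a form $\alpha$ is $\phi_P^*\alpha(p)=d\phi(p)^*\alpha(\phi(p))$.

Fix a smooth symmetric probability measure compactly supported in $B_1$. For $\phi:N\to N$, let $\phi_r(p)$ be the Buser--Karcher center of mass of the image of this measure under $q\mapsto\phi(p\,\delta_rq)$. The center of mass commutes with left translations and dilations, and in exponential coordinates it is a polynomial in finitely many moments \cite{KMX3}. So $\phi_r(p)$ is smooth in $(r,p)$, and left translations are unchanged by mollification.

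\begin{Th}[\cite{KMX1,KMX3}]\label{approx}
Let $\phi\in W^{1,p}_{\rm loc}$ with $p>\nu$. Then $\phi_r\to\phi$ locally uniformly as $r\to0$. If $\alpha,\gamma$ are smooth forms of complementary degrees and of weights at least $w$ and $\nu-w$, then $\phi_r^*\alpha\wedge\gamma\to\phi_P^*\alpha\wedge\gamma$ in $L^1_{\rm loc}$.
\end{Th}

\subsection{Previous results}

\begin{Th}[{\cite[Theorem 1]{OW}}]\label{ow}
$N$ is rigid if and only if $\ad X$ has rank at least two for every nonzero $X\in V_1\otimes\C$.
\end{Th}

\begin{Th}[{\cite[Theorem 3.1]{KMX2}}]\label{nonrigid}
A non-rigid Carnot group that is neither Euclidean nor Heisenberg is quasisymmetrically rigid.
\end{Th}

\begin{Th}[{\cite[Theorem 1.1 and Section 4.1]{LX}}]\label{reducible}
Fix a subspace $0\ne W\subsetneq V_1$. An $\eta$-quasisymmetric map $F$ with $dF(W)=W$ almost everywhere is a $(K,C)$-quasi-similarity with $K=K(\eta)$.
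\end{Th}

\subsection{Groups of graded automorphisms}\label{groups}

From now on $L$ is an open subgroup of $\Aut$ that acts irreducibly on $V_1$, and $\fl=\mathcal D$ is its Lie algebra. An \emph{$L$-map} is a quasisymmetric homeomorphism of $N$ whose differential lies in $L$ almost everywhere. The $L$-maps form a group. We call $L$ \emph{good} if each $\eta$-quasisymmetric $L$-map is a $(K,C)$-quasi-similarity with $K=K(\eta)$.

The algebraic group $\Aut$ is reductive. By \cite{Mo} it is closed under transposition for some inner product on $\n$, and the layers are then orthogonal. Let $K_L$ be the group of orthogonal elements of $L$. Let $\fa$ be a maximal abelian space of symmetric elements of $\fl$; restricted weights are taken with respect to $\fa$. A Weyl chamber in $\fa$ determines opposite unipotent subgroups $U^\pm$. Let $M\subset K_L$ be the stabilizer of the chamber, and put $P=M\exp(\fa)U^-$. By the Iwasawa and Bruhat decompositions \cite{Kn}, $L=K_LP$, the set $U^+P$ is dense in $L$, and
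\begin{equation}\label{bruhat}
 L=\bigcup_\sigma U^+\sigma\exp(\fa)U^-,
\end{equation}
where $\sigma$ runs over the normalizer of $\fa$ in $K_L$. We call $V_1$ \emph{isotypic} if its irreducible real $\fl$-submodules are all isomorphic. In that case the symmetric central elements of $\fl$ generate only the dilations.

\section{Polynomial criteria}\label{poly}

Our first lemma is a form of the finite type criterion of Tanaka \cite{T}; compare \cite{OW}. We include a short proof. It applies to any Carnot group, abelian or not.

\begin{Le}\label{finite}
Consider a system of homogeneous left invariant linear differential equations for a function $v$ with values in a finite dimensional graded vector space. Suppose it has no complex solution $e^\xi w$ with $\xi\ne0$ and $w\ne0$. Then every left invariant derivative of $v$ of sufficiently high degree is a combination of left invariant derivatives of the equations. In particular, distributional solutions on connected open sets are polynomials of bounded degree.
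\end{Le}

\begin{proof}
Let $\mathcal M$ be the graded module over the complex enveloping algebra $U(\n)$ that is generated by the components of $v$, with the equations as relations. We must show that $\dim\mathcal M<\infty$. Put $\n_j=V_j\oplus\cdots\oplus V_s$. By hypothesis the module $\mathcal M/\n_2\mathcal M$ over the symmetric algebra $S(V_1)$ is supported at $0$, so it is finite dimensional.

Suppose $\mathcal M/\n_j\mathcal M$ is finite dimensional for some $j\ge2$. By the graded Nakayama lemma, $\mathcal M/\n_{j+1}\mathcal M$ is finitely generated over $S(V_j)$. Its fiber at $\zeta\in V_j^*\otimes\C$ is a finite dimensional $\n$-module on which each $Z\in V_j$ acts by $\zeta(Z)$. Since $Z$ is a sum of commutators, it has trace zero. Hence the fiber vanishes for $\zeta\neq0$, and $\mathcal M/\n_{j+1}\mathcal M$ is finite dimensional. The lemma follows by induction.
\end{proof}

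A vector field $v=v_1+\cdots+v_s:N\to\n$ is a contact field when
\begin{equation}\label{contact}
 Xv_i+[X,v_{i-1}]=0\qquad(X\in V_1,\ i\ge2),
\end{equation}
where the bracket is taken pointwise in $\n$.

\begin{Le}\label{contactpoly}
If $N$ is rigid, every distributional solution of \eqref{contact} on a ball is a polynomial.
\end{Le}

\begin{proof}
Suppose $e^\xi w$ is a solution with $\xi,w\neq 0$. Then \eqref{contact} forces $w_1\ne0$. A contact field preserves each distribution $V_1\oplus\cdots\oplus V_i$. So for $Y\in V_i\otimes\C$ with $\xi(Y)=0$, the vector $[Y,w]$ lies in the first $i$ layers, and is therefore zero. Thus $\ad w_1$ has rank at most one, contrary to Theorem \ref{ow}. Now apply Lemma \ref{finite}.
\end{proof}

\begin{Le}\label{growth}
Let $c\ne0$. Suppose that for every $\eta$-quasisymmetric $L$-map $F$ there is a vector valued polynomial $Q_F$ such that $|Q_F|$ is comparable to $\|dF\|^c$ almost everywhere, with constants depending only on $\eta$. Then $L$ is good.
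\end{Le}

\begin{proof}
Let $a$ and $a'$ be the homogeneous degrees of $Q_F$ and $Q_{F^{-1}}$. For large $R$, the function $|Q_F|$ is comparable to $R^a$ on $B_R$, outside a subset of any fixed small proportion. By (Q1) and (Q2), $|F(B_R)|$ is comparable to $R^{\nu(1+a/c)}$. By quasisymmetry, $F(B_R)$ is then comparable to a ball of radius $R^{1+a/c}$. The same holds for $F^{-1}$, so the numbers $1+a/c$ and $1+a'/c$ are positive and have product $1$. They lie on the same side of $1$, hence $a=a'=0$. Therefore $\|dF\|$ is comparable to a constant and $\|(dF)^{-1}\|$ to its reciprocal. This gives the required Lipschitz bounds for the Sobolev maps $F$ and $F^{-1}$.
\end{proof}

\section{Relations of top degree}\label{relations}

Here we show that $L$ is good unless the relations of $\n$ of largest degree resemble Serre relations.

Assume in this section that $V_1\otimes\C$ is an irreducible $\fl$-module. Fix a Borel subalgebra of $\fl\otimes\C$, with simple roots $\alpha_i$ and root vectors $e_i$. Let $X\in V_1\otimes\C$ be a lowest weight vector, of weight $\alpha_0$. The space $H_2(\n)$ is the space of minimal relations of $\n$, and it is graded by the dilations. Let $m+1$ be the largest degree that occurs in it.

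\begin{Prop}\label{serre}
We have $(\ad X)^me_iX=0$ for all $i$. If $L$ is not good, then each irreducible summand of $H_2(\n\otimes\C)$ in degree $m+1$ has lowest weight $(m+1)\alpha_0+\alpha_i$, for some $i$ with $(\ad X)^{m-1}e_iX\ne0$.
\end{Prop}

\begin{proof}
Let $\xi_0$ be the weight covector dual to $X$, and let $\fk=\ker\xi_0\subset\n\otimes\C$. The kernel of the restriction $H^2(\n\otimes\C)\to H^2(\fk)$ is $\xi_0\wedge H^1(\fk)\cong H^1(\fk)/X\cdot H^1(\fk)$. The part of $H^1(\fk)$ of largest weight injects into this quotient, so $\fk/[\fk,\fk]$ vanishes in degrees above $m$. The weight of $(\ad X)^me_iX$ does not occur in $[\fk,\fk]$. This proves the first statement.

We use Rumin's complex $(E_0,d_c)$, see \cite{R}. Its fibers are the harmonic representatives of $H^*(\n)$. There is a left invariant differential operator $\Pi$ with $d\Pi=\Pi d_c$, and on a section of pure weight $\Pi$ is the identity plus terms of larger weight. The operator $d_c$ is homogeneous and, up to sign, formally self-adjoint for the wedge pairing. With our inner product it commutes with $L$.

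Let $H\subset H^2(\n)$ be the part of weight $m+1$, and let $\omega\in H$. By Poincar\'e duality all weights in $H^{n-2}(\n)$ are at least $\nu-m-1$. So for an $L$-map $F$ and a compactly supported section $\gamma$ of $E_0^{n-3}$, Theorem \ref{approx} and Stokes' theorem give
\[
 0=\int F_P^*\omega\wedge d\Pi\gamma=\int F_P^*\omega\wedge d_c\gamma .
\]
Thus $d_cF_P^*\omega=0$.

Call a nonzero $\omega\in H\otimes\C$ \emph{characteristic} if $d_c(e^\xi\omega)=0$ for some $\xi\ne0$. Suppose $W\subset H$ is a nonzero $L$-submodule and $W\otimes\C$ has no characteristic vector. By Lemma \ref{finite} the matrix of $dF$ on $W$ is a polynomial. Its norm is comparable to $\|dF\|^{m+1}$, so $L$ is good by Lemma \ref{growth}.

Assume that there is no such $W$. Since $L$ and complex conjugation preserve the set of characteristic vectors, $H\otimes\C$ is a sum of irreducible $\fl\otimes\C$-modules that each contain one. In such a module the pairs $(\xi,\omega)$ with $d_c(e^\xi\omega)=0$ define a nonempty invariant projective variety. By Borel's fixed point theorem we may take $\xi=\xi_0$ and $\omega$ a highest weight vector.

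Write $\Pi(e^{\xi_0}\omega)=e^{\xi_0}\tilde\omega$. The left invariant form $\tilde\omega$ is closed for $d+\xi_0\wedge$. This differential is acyclic, because its anticommutator with $i_X$ is unipotent. Restricting to $\fk$ and taking the part of weight $m+1$, we find that $\omega|_\fk$ is exact. Hence $\omega$ is cohomologous to $\xi_0\wedge\theta$ for a unique $\theta\in H^1(\fk)$ of weight $m$. By uniqueness, $\theta$ is killed by all $e_i$.

The degree $m$ part of $\fk/[\fk,\fk]$ is the image of the first layer $\fk_1$ of $\fk$ under $(\ad X)^{m-1}$. On $\fk/[\fk,\fk]$ the operator $\ad X$ commutes with the $e_i$. So $Y\mapsto\theta((\ad X)^{m-1}Y)$ is a nonzero functional on $\fk_1/\sum_ie_i\fk_1$. This space is spanned by the vectors $e_iX$, and the second statement follows.
\end{proof}

\section{Faces}\label{faces}

In this section we prove that $L$-maps are smooth when $\n$ has a suitable subalgebra. We assume throughout that $V_1$ is isotypic.

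\subsection{Stiff faces}

Let $0\ne D\in\fl$ be diagonalizable with non-negative eigenvalues. If $\g=\ker D$ is nonzero, we call it a \emph{face}. A face is a Carnot algebra with first layer $\g\cap V_1$. Eigenvalues of $D$, in any representation, are called \emph{levels}. We scale $D$ so that the smallest positive level in $\n$ is $1$; this level occurs in $V_1$. Let $\n^1\subset\n$ and $\fl^1\subset\fl$ be the subspaces of level $1$.

After a conjugation, $D$ lies in the closed Weyl chamber of $\fa$. Then $\g$ contains the lowest restricted weight space $E$ of $V_1$. If faces exist, $E$ generates one.

A face $\g$ is \emph{stiff} if:\newline
(a) $\dim\g\ge2$, and no face is a hyperplane of $\g$;\newline
(b) no element of $\fl^1\otimes\C$ has rank one on $\g\otimes\C$ and vanishes on $[\g,\g]$.

\begin{Le}\label{stiff}
A stiff face exists in each of the following cases:\newline
(1) some face is non-abelian;\newline
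(2) faces exist, and either $\dim E\ge3$ or the irreducible $\fl$-summands of $V_1\otimes\C$ have multiplicity at least $2$.
\end{Le}

\begin{proof}
Let $\g=\ker D$ with $D\in\fa$, and let $e\in\fl^1$. The transpose $e^t$ lowers levels, so it kills $\g$. Hence the symmetric derivation $[e^t,e]$ commutes with $D$ and equals $e^te$ on $\g$. For large $C$ the derivation $CD+[e^t,e]$ is non-negative, and its kernel is $\g\cap\ker e$. So $\g\cap\ker e$ is zero or a face.

(1) Take a non-abelian face $\g$ of least dimension. A face properly contained in $\g$ is abelian, hence a proper subspace of $\g\cap V_1$. This gives (a). If $e\in\fl^1$ kills $[\g,\g]$, then $\g\cap\ker e$ is a non-abelian face, so $e$ kills $\g$. Taking real and imaginary parts gives (b).

(2) By (1) we may assume that $E$ itself is a face, and then (a) is clear. If $e\in\fl^1$, then $e|_E$ is zero or injective. The real and imaginary parts of a map of rank one have rank at most two, so (b) holds when $\dim E\ge3$. In general the rank of a complex $e$ on $E\otimes\C$ is divisible by the common multiplicity of the summands. This gives (b) in the other case.
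\end{proof}

\subsection{Summing over the sheets}

Let $F$ be an $L$-map. For $h\in N$ near the identity, let $|h|$ be the Euclidean norm of $\log h$, and put
\[
 \phi^h=F\circ\ell_h\circ F^{-1},\qquad a_h=\pi\circ\phi^h-\pi .
\]
Let $\g$ be a stiff face and $G\subset N$ the corresponding subgroup. Let $\rho:N\to G$ be the homomorphism that kills the positive levels. Each $p\in N$ is uniquely $p=ug$ with $u\in\ker\rho$ and $g\in G$. Let $\Omega_R$ be the set where $u,g\in B_R$.

We project $\phi^h(uG)$ to $G$ and add up the coordinates of level one over the sheets, with signs. Traces of this kind are classical in complex analysis; see for example \cite{HS}.

\begin{Le}\label{trace}
There is an integer $k$ with the following property. Let $b\in V_1^*$ vanish on all levels other than $1$, and let $R>0$. Then there are polynomials $P_{h,u}$ on $G$, of degree less than $k$ and measurable in $u$, such that
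\[
 b(a_h(p))=P_{h,u}\big(\rho(\phi^h(p))\big)
\]
for all $p=ug\in\Omega_R$ outside a set whose measure tends to $0$ with $|h|$.
\end{Le}

\begin{proof}
\emph{Step 1: a linear system on $G$.} Let $\mathcal A\subset\operatorname{Hom}(\g,\n^1)$ consist of the restrictions of elements of $\fl^1$. The space $\operatorname{Hom}(\g,\n^1)$ is graded, maps from $V_i$ to $V_j$ having degree $j-i$. Let $c=\sum_iX_i\otimes b_i\in\g\otimes(\n^1)^*$ run over the functionals that vanish on $\mathcal A$ and are supported in one degree, which is $\ge 0$. For $y:G\to\n^1$ consider the equations
\begin{equation}\label{leaf}
 \sum_ib_i\big(X_iy+[X_i,y]\big)=0 .
\end{equation}
Suppose $e^\xi w$ is a solution with $\xi,w\ne0$. The equations of positive degree show that $w_1\ne0$. Those of degree zero say that $\xi\otimes w_1\in\mathcal A\otimes\C$, which contradicts (b). By Lemma \ref{finite}, the solutions of \eqref{leaf} are polynomials of degree less than some $k$.

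\emph{Step 2: the forms $\alpha_c$.} The quotient of $N$ by the levels above $1$ is $G\ltimes\n^1$. Write the image of $p$ in it as $\rho(p)\exp y(p)$. The Maurer--Cartan form of the quotient has components $\theta=\rho^{-1}d\rho$ and $\tau=dy+[\theta,y]$. Put $\alpha_c=\sum_ib_i(\tau)\wedge i_{X_i}\vol_G$, a left invariant form on $N$. Let $T$ span the top exterior power of $\g$. We claim that
\begin{equation}\label{vanish}
 \alpha_c(AT)=0\qquad\text{for all }A\in L .
\end{equation}
The group $\exp(\fa)U^-$ preserves $\g$. So by \eqref{bruhat} we may take $A=u^+\sigma$ with $u^+\in U^+$. The form $\alpha_c$ only detects multivectors of level $1$, and $u^+$ does not lower levels. The subalgebra $\g\cap\sigma\g$ is zero or a face. If $\sigma\g\ne\g$, it has codimension at least two in $\g$ by (a), so $\sigma T$ has level at least $2$. If $\sigma\g=\g$, the level one part of $u^+\sigma T$ has the form $eT$ with $e\in\fl^1$, and $\alpha_c(eT)$ is a multiple of $c(e|_\g)=0$. This proves \eqref{vanish}.

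\emph{Step 3: the trace solves the system.} For $\psi\in C_c^\infty(G\cap B_{2R})$, put $\zeta=\psi(\rho)\sum_ib_i(y)\,i_{X_i}\vol_G$. Then
\[
 d\zeta=\psi\,\alpha_c+\sum_i\big((X_i\psi)\,b_i(y)-\psi\,b_i([X_i,y])\big)\vol_G .
\]
This form has weight at least that of $\vol_G$. The invariant volume form of $N/G$ pulls back to a left invariant form $\beta$ of the complementary weight, and $\chi(u)\beta$ is closed for every test function $\chi$.

Let $h$ be small, write $\phi=\phi^h$, and let $\chi$ be supported in $B_{2R}$. For small $r$, the restriction of $\phi_r^*\zeta\wedge\chi\beta$ to $\Omega_{3R}$ has support in a fixed compact subset. Stokes' theorem and Theorem \ref{approx} give $\int_{\Omega_{3R}}\phi_P^*d\zeta\wedge\chi\beta=0$. By \eqref{vanish} the term with $\alpha_c$ drops out. Let $J=\det(\rho\circ d\phi|_\g)$. By Fubini's theorem, for almost every $u\in B_R$ the distribution
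\begin{equation}\label{tr}
 \psi\longmapsto\int_{G\cap B_{3R}}\psi\big(\rho\phi(ug)\big)\,y(\phi(ug))\,J(ug)\,dg
\end{equation}
solves \eqref{leaf} on $G\cap B_{2R}$. It is therefore a polynomial $Y_{h,u}$.

\emph{Step 4: most points lie on a single sheet.} By the theorems of Egorov and Lusin, any ball contains a compact set $S$ of nearly full measure on which $dF$ is continuous and invertible, and such that $F$ and $F^{-1}$ are uniformly Pansu differentiable on $S$ and $F(S)$. Consider the points $p=F(q)\in\Omega_R$ with $q,hq\in S$. For small $h$ they fill nearly all of $\Omega_R$. The map $\phi$ is uniformly differentiable at these points, and $d\phi(p)\to I$ uniformly as $|h|\to0$. Also $\phi$ tends to the identity locally uniformly. Hence, for small $h$, each such $p=ug$ satisfies $J(p)>0$ and
\[
 d\big(\rho\phi(ug),\rho\phi(ug')\big)\ge\tfrac12d(g,g')\qquad(g'\in G\cap B_{3R}).
\]
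Almost every $p$ is a Lebesgue point of $J|_{uG}$. In \eqref{tr}, let $\psi$ run through the dilates of a bump function of integral one centered at $\rho\phi(p)$. Only points near $p$ contribute, and in the limit $Y_{h,u}(\rho\phi(p))=y(\phi(p))$. Finally, $b\circ y=b\circ\pi$, and this function is constant on $uG$. So we take $P_{h,u}=b(Y_{h,u})-b(\pi(u))$.
\end{proof}

\subsection{Stability in measure}

We have no useful bound on the exceptional sets in Lemma \ref{trace}, so we need a stability result for convergence in measure.

Let $(X_i,b_i)\in V_1\times V_1^*$, $1\le i\le q$, satisfy the following condition.

$(*)$ For each nonzero $w\in V_1\otimes\C$, the $X_i$ with $b_i(w)\ne0$ span $V_1$.

By Lemma \ref{finite}, the solutions $v:N\to V_1$ of the system $X_i^kb_i(v)=0$ form a finite dimensional space $\mathcal P$ of polynomials. An \emph{$i$-line} is a curve $r\mapsto p\exp(rX_i)$.

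\begin{Le}\label{stable}
Let $v_j:N\to V_1$ be measurable. Suppose that on each ball there are measurable functions $Y_{ij}$, polynomial of degree less than $k$ along each $i$-line, with $b_i(v_j)-Y_{ij}\to0$ in measure as $j\to\infty$. Then $v_j-\bar v_j\to0$ in measure for some $\bar v_j\in\mathcal P$.
\end{Le}

\begin{proof}
Say that $(v_j)$ is \emph{almost bounded} on a set if it is bounded there by a constant, outside subsets whose measures tend to $0$.

\emph{Step 1.} We show that there are $c_0,R_0>0$ with the following property: if $|\{|v_j|>2\}\cap B_{R_0}|<c_0$ for all $j$, then $(v_j)$ is almost bounded on $B_1$.

Call $(i_1,\dots,i_l)$ \emph{free} if the map $(r_1,\dots,r_l)\mapsto\exp(r_1X_{i_1})\cdots\exp(r_lX_{i_l})$ has generic rank $l$. If $l<n$, the indices $i$ that do not extend a free sequence give fields $X_i$ tangent to a common submanifold of dimension $l$. These fields cannot span $V_1$. For a free sequence of length $n$ the map is polynomial with nonzero Jacobian. So it takes each subset of $[0,1]^n$ of measure at least $(2q)^{-n}$ to a set of measure at least some $c_0$, inside some ball $B_{R_0-1}$.

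Work in a large ball. Let $\Gamma_0$ be the set where $|b_i(v_j)-Y_{ij}|\le1$ for all $i$. Let $\Gamma_{l+1}$ be the set of $p\in\Gamma_l$ such that, for each $i$, the point $p\exp(rX_i)$ lies in $\Gamma_l$ for a set of $r\in[0,1]$ of measure at least $3/4$. By Fubini's theorem, $|B_1\setminus\Gamma_n|\to0$.

A polynomial of degree less than $k$ is at least a fixed multiple of its value at $0$, in absolute value, on three quarters of $[0,1]$. With $(*)$ this yields a constant $C>2$ with the following property. If $p\in\Gamma_{l+1}$ and $|v_j(p)|\ge C$, then for each $X_i$ in some spanning set,
\[
 p\exp(rX_i)\in\Gamma_l\quad\text{and}\quad|v_j(p\exp(rX_i))|\ge|v_j(p)|/C
\]
for a set of $r\in[0,1]$ of measure at least $1/2$.

Suppose $p\in B_1\cap\Gamma_n$ and $|v_j(p)|>C^{n+1}$. Apply this property $n$ times, each time extending a free sequence and using the pigeonhole principle to fix the new index. We find that $|v_j|>2$ on a subset of $B_{R_0}$ of measure at least $c_0$. So no such $p$ exists.

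\emph{Step 2.} If $(v_j)$ is almost bounded on $B_1$, then it is almost bounded on every ball.

Let $\Omega$ be the open set of points near which it is almost bounded. If the $i$-line through $p$ meets $\Omega$, then $Y_{ij}$, and so $b_i(v_j)$, is almost bounded near $p$. Hence for $p\notin\Omega$ the corresponding $b_i$ have a common zero $w\neq0$. By $(*)$, there are lines through $p$ that avoid $\Omega$ and whose directions span $V_1$. Thus each exterior normal of the closed set $N\setminus\Omega$ annihilates $V_1$. By Bony's invariance theorem \cite[Th\'eor\`eme 2.1]{Bo}, this set is invariant under the flows of all $X\in V_1$. So it is empty.

\emph{Step 3.} If $(v_j)$ is almost bounded on every ball, then a subsequence converges in measure to an element of $\mathcal P$.

Fix a ball $B$. Truncate $v_j$, and replace $Y_{ij}$ by zero on the few lines where it is large. We may then assume that $v_j$ is bounded and that $\epsilon_{ij}=b_i(v_j)-Y_{ij}\to0$ in $L^2(B)$. A subsequence of $v_j$ converges weakly, and the limit lies in $\mathcal P$. Subtracting it, we assume $v_j\rightharpoonup0$.

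Let $\Delta$ be the non-negative sub-Laplacian. By Lemma \ref{finite}, for large $l$ there are left invariant operators $Q_i$ of degree $2l-k$ with
\[
 \Delta^lv_j=\sum_iQ_iX_i^kb_i(v_j)=\sum_iQ_iX_i^k\epsilon_{ij}.
\]
Let $\chi\in C_c^\infty(B)$ and $\psi_j=(1+\Delta)^{-l}(\chi v_j)$. The horizontal derivatives of $\psi_j$ up to order $2l$ are bounded in $L^2$, and those of lower order are locally precompact \cite{F}. Therefore
\[
 \|\chi v_j\|_2^2=\int v_j\cdot\chi(1+\Delta)^l\psi_j=\int v_j\cdot\Delta^l(\chi\psi_j)+o(1)\le C\sum_i\|\epsilon_{ij}\|_2+o(1)\to0 .
\]
A diagonal argument over the balls completes the step.

\emph{Step 4.} Let $\varepsilon_j$ be the infimum of the $\varepsilon$ such that $|\{|v_j-\bar v|>\varepsilon\}\cap B_{R_0}|<c_0$ for some $\bar v\in\mathcal P$. For suitable $\bar v_j\in\mathcal P$, Steps 1--3 apply to $(v_j-\bar v_j)/\max(1,\varepsilon_j)$. If $\varepsilon_j\ge1$ infinitely often, their conclusion contradicts the definition of $\varepsilon_j$. So every subsequence of $v_j-\bar v_j$ has a further subsequence that converges in measure to an element of $\mathcal P$. The lemma follows.
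\end{proof}

\subsection{Smoothness}

\begin{Prop}\label{smooth}
Suppose $V_1$ is isotypic and $\n$ has a stiff face. Then every $L$-map is smooth. If $N$ is rigid, then $L$ is good.
\end{Prop}

\begin{proof}
Consider the pairs $(AX,b\circ A^{-1})$, where $X\in\g\cap V_1$, $b$ is as in Lemma \ref{trace}, and $A$ lies in the identity component of $L$. Since $V_1$ is isotypic, their first entries span $V_1$ and their second entries span $V_1^*$. A product of nonzero analytic functions of $A$ is nonzero, so this family satisfies $(*)$. By compactness, so does a finite subfamily $(X_i,b_i)$. Lemma \ref{trace} applies to each pair, with the face $A\g$.

By (Q2) there is an irrational $\gamma\in(0,1/2)$ such that, in exponential coordinates, $\phi^h$ differs from the identity by $o(|h|^\gamma)$ locally uniformly. Suppose that $a_h=o(|h|^\sigma)$ in measure. This holds for $\sigma=\gamma$.

For all $u$ outside a set of measure $o(1)$, the polynomial $P_{h,u}$ is $o(|h|^\sigma)$ on a set that is $o(1)$-dense in $G\cap B_R$. So its coefficients are $o(|h|^\sigma)$, and
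\[
 b(a_h(ug))=P_{h,u}(g)+o(|h|^{\sigma+\gamma})\quad\text{in measure}.
\]
By Lemma \ref{stable} there are $Q_h\in\mathcal P$ with $a_h=Q_h+o(|h|^{\sigma+\gamma})$ in measure. In particular $Q_h=o(|h|^\sigma)$. By (Q2), composition with the maps $\phi^{h'}$ preserves convergence to zero in measure. So the identity $a_{hh'}=a_h\circ\phi^{h'}+a_{h'}$ gives
\begin{equation}\label{additive}
 Q_{hh'}=Q_h+Q_{h'}+o\big((|h|+|h'|)^{\sigma+\gamma}\big).
\end{equation}

If $\sigma+\gamma<1$, we take $h'=h$ and sum \eqref{additive} along $h,h^2,h^4,\dots$ up to a fixed size. This gives $Q_h=o(|h|^{\sigma+\gamma})$, so we may replace $\sigma$ by $\sigma+\gamma$. After finitely many steps $\sigma+\gamma>1$, and then $\sigma>1/2$.

Now \eqref{additive} shows that $v_W=\lim_{i\to\infty}2^iQ_{\exp(2^{-i}W)}$ exists for $W\in\n$, and that $Q_{\exp W}=v_W+o(|W|)$. The elements $\exp(tW)\exp(tW')$ and $\exp(t(W+W'))$ differ by a factor $h$ with $|h|=O(t^2)$, for which $Q_h=o(t)$. Hence $W\mapsto v_W$ is additive. It is locally bounded, so it is linear. With $f=\pi\circ F$ we have shown that
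\begin{equation}\label{diff}
 f(\exp(W)z)-f(z)=v_W(F(z))+o(|W|)\quad\text{in measure in }z .
\end{equation}

Fix $X\in V_1$, let $W$ range over the unit ball of $\n$, and put $z=\exp(-tW)p$. Then $p\exp(tX)=\exp(tW')z$ with $W'=W+\Ad_pX+O(t)$. Both $(p,W)\mapsto(z,W)$ and $(p,W)\mapsto(z,W')$ preserve volume. Subtracting the two instances of \eqref{diff} and letting $t\to0$, we get
\[
 dF(p)X=v_{\Ad_pX}(F(p))\quad\text{for almost every }p .
\]
So the horizontal derivatives of the coordinates of $F$ are polynomials in $p$ and $F(p)$. By the chain rule all iterated horizontal derivatives are continuous, and $F$ is smooth.

Let $N$ be rigid and $0\ne Z\in V_s$. The contact field $(F^{-1})_*Z$ is a polynomial by Lemma \ref{contactpoly}. Its component in $V_s$ is $(dF)^{-1}Z$. So Lemma \ref{growth} applies with $c=-s$.
\end{proof}

\section{Positive homology classes}\label{positive}

We continue to assume that $V_1$ is isotypic. Call a nonzero class $T\in H_k(\n)$ \emph{positive} if $P$ acts on it by positive scalars and no noncompact simple ideal of $\fl$ annihilates it. The aim of this section is the following result.

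\begin{Prop}\label{pos}
If $N$ is rigid and $\n$ has a positive class, then $L$ is good.
\end{Prop}

\subsection{A coercive closed form}

Let $\Theta$ be a left invariant $n$-form on $N\times N$. Its pullback to the graph of $A\in\operatorname{End}(\n)$ is $\Theta(A)\vol$, where $\Theta(A)$ is a polynomial in $A$. Put $\mathcal V(A)=\|A-I\|^2+\|A-I\|^\nu$. Let $L_\Lambda$ be the set of $A\in L$ with $\det A>0$ and distortion at most $\Lambda$.

\begin{Le}\label{theta}
Suppose $\n$ has a positive class. For each $\Lambda$ there is a closed left invariant $n$-form $\Theta$ of weight $\nu$ on $N\times N$ such that $\Theta(A)\ge\mathcal V(A)$ on $L_\Lambda$, and such that the polynomial $\Theta$ vanishes to second order at $I\in\operatorname{End}(\n)$.
\end{Le}

\begin{proof}
Let $\alpha$ be a cocycle and $S$ a cycle of the same degree and weight. The wedge product of $\alpha$ on the second factor with $i_S\vol$ on the first is closed and of weight $\nu$. Its polynomial is $\pm\alpha(AS)$. So all matrix coefficients of $H_*(\n)$ are available.

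Let $T$ be positive, and let $W$ be the $L$-module that it generates. Choose a $K_L$-invariant inner product on $W$ with $|T|=1$. We argue as in the Cartan--Helgason theorem. The restricted weight of $T$ is the lowest one in $W$ and has multiplicity one. The dual functional $T^*$ is $U^+$-invariant, so $T^*(AT)>0$ on the dense set $U^+P$. Hence the $K_L$-average of $T^*$ is nonzero at $T$. Scale this average to a functional $\kappa$ with $\kappa(T)=1$. Since $LT=\R_+K_LT$, we have $\kappa(S)=|S|$ for all $S\in LT$. Therefore
\[
 \Theta_1(A):=\int_{K_L}\big(\kappa(AkT)-\langle AkT,kT\rangle\big)\,dk
 =\frac12\int_{K_L}|AkT|\,\Big|\frac{AkT}{|AkT|}-kT\Big|^2dk .
\]
So $\Theta_1\ge0$ on $L$. Its zero set is the normal subgroup $H$ that fixes every ray in $LT$, and the null space of its Hessian at $I$ is the Lie algebra of $H$. This Lie algebra is an ideal that contains no noncompact simple ideal. Hence $H$ centralizes all those ideals, and the polar decomposition gives $H\subset\{\delta_r\}K_L$.

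Next put $n_1=\dim V_1$ and
\[
 \Theta_0(A)=\det A+\nu-1-\frac\nu{n_1}\operatorname{tr}(A|_{V_1}).
\]
This function on $L$ is critical at $I$, because $\fl$ is spanned by $[\fl,\fl]$, skew elements and the generator of the dilations. For $k\in K_L$ with $\det k=1$,
\[
 \Theta_0(\delta_rk)=r^\nu-\nu r+\nu-1+\frac{\nu r}{2n_1}\,\big|k|_{V_1}-I\big|^2_{HS}.
\]
Hence for large $C$ the function $\Theta_0+C\Theta_1$ has positive definite Hessian on $L$ at $I$. On $L_\Lambda$, the function $\Theta_0$ grows like $\|A\|^\nu$ and tends to $\nu-1$ as $A\to0$. The set $\{\Theta_0\le0\}\cap L_\Lambda$ is compact and meets $H$ only at $I$. After enlarging $C$, a multiple $\Theta$ of $\Theta_0+C\Theta_1$ satisfies $\Theta\ge\mathcal V$ on $L_\Lambda$.

By homogeneity, the derivative of $\Theta$ at $I$ only involves graded endomorphisms $B$. It vanishes on derivations. So it is a sum of functionals
\[
 B\mapsto\tau\big(B[X,Y]-[BX,Y]-[X,BY]\big),\qquad X\in V_i,\ Y\in V_j,\ \tau\in V_{i+j}^* .
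\]
Consider the exact form $d(\tau\wedge i_Xi_Y\vol)$, with $\tau$ on the second factor and $i_Xi_Y\vol$ on the first. It has weight $\nu$, and its polynomial $\pm\tau(A[X,Y]-[AX,AY])$ vanishes on $L$. Subtracting such forms removes the derivative at $I$.
\end{proof}

\subsection{Estimates near the identity}

Fix $\eta$, and take $\Theta$ from Lemma \ref{theta} with $\Lambda=\eta(1)$. In this subsection $\phi$ is an $\eta$-quasisymmetric $L$-map with $\det d\phi>0$, and $g(p)=\log(p^{-1}\phi(p))$. Constants do not depend on $\phi$.

\begin{Le}\label{cacc}
If $|g|\le1$ on $B_3$, then for each $r\in(0,1)$,
\[
 \int_{B_1}\mathcal V(d\phi)\le Cr\int_{B_3}\mathcal V(d\phi)+C_r\int_{B_3}|g|^2 .
\]
\end{Le}

\begin{proof}
Let $\psi\in C_c^\infty(B_2)$ be non-negative and equal to $1$ on $B_1$. Let $D\phi_r$ be the ordinary differential of $\phi_r$, and put $\mathcal I(r)=\int\psi\,\Theta(D\phi_r)$. By Theorem \ref{approx},
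\[
 \mathcal I(0+)=\int\psi\,\Theta(d\phi)\ge\int_{B_1}\mathcal V(d\phi).
\]
On uniformly bounded maps, the derivatives of $\phi_r(p)$ in $p$ and $r$ are Lipschitz functions of $\phi\in L^1(B(p,r))$. So $\mathcal I(r)\le C_r\int_{B_3}|g|^2$. It remains to show that $|\mathcal I'(r)|\le C\int_{B_3}\mathcal V(d\phi)$.

Since $\Theta$ is closed, Cartan's formula gives
\[
 \mathcal I'(r)=-\int\Theta'(D\phi_r)\,[\partial_r\phi_r\otimes d\psi],
\]
where $\Theta'$ is the derivative of the polynomial. Let $\mathcal E$ be the mean of $\mathcal V(d\phi)$ on $B(p,r)$. By Fubini's theorem it suffices to bound the integrand at $p$ by $C\mathcal E$.

The polynomial $\Theta$ is invariant under conjugation by dilations. Conjugate by $\delta_r$ and translate in the source and target. This reduces us to the case where $r=1$ and $p=\phi(p)$ is the identity. It multiplies the component of $d\psi$ of weight $i$ by $r^{i-1}\le1$. By quasisymmetry and (Q2), the diameter of $\phi(B_1)$ is at most $C(1+\mathcal E)^{1/\nu}$.

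Suppose $\mathcal E\ge1$. Then the components in $V_i$ of $D\phi_1$ and of $\partial_r\phi_r|_{r=1}$ are $O(\mathcal E^{i/\nu})$. Each term of $\Theta$ has weight at most $\nu$ in the second factor, so the integrand is $O(\mathcal E)$.

Suppose $\mathcal E\le1$. The map $z(q)=\phi(q)q^{-1}$ is bounded on $B_1$, and $z^{-1}Xz=\Ad_q(d\phi(q)X-X)$ for $X\in V_1$. By the Poincar\'e inequality, $\phi$ is within $C\sqrt{\mathcal E}$ of a left translation in $L^1(B_1)$. Hence $D\phi_1-I$ and $\partial_r\phi_r|_{r=1}$ are $O(\sqrt{\mathcal E})$ at $p$. Since $\Theta'(I)=0$, the integrand is again $O(\mathcal E)$.
\end{proof}

Let $V_j$ be the lowest layer that contains a nonzero central element, and let $g_{\ge j}$ be the component of $g$ in $V_j\oplus\cdots\oplus V_s$. Let $\mathcal E(R)$ be the mean of $\mathcal V(d\phi)+|\delta_{1/R}g|^2$ on $B_R$. Let $\mu(R)$ be the smallest median of $|\delta_{1/R}g_{\ge j}|$ on $B_R$.

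\begin{Le}\label{decay}
Let $N$ be rigid. There are $\varepsilon,C>0$ such that, if $|\delta_{1/R}g|\le\varepsilon$ on $B_{4R}$, then $\mathcal E(R)\le\frac12\mathcal E(4R)+C\mu(R)^2$.
\end{Le}

\begin{proof}
By scaling we may take $R=1$. Differentiating $\phi(p)=p\exp g(p)$ gives, for $X\in V_1$ and bounded $g$,
\begin{equation}\label{linear}
 Xg+[X,g]=d\phi(X)-X+O\big(|g|\,(|g|+\|d\phi-I\|)\big).
\end{equation}
If the lemma fails, there is a sequence of maps with $\sup_{B_4}|g|\to0$, $\mathcal E(4)<2\mathcal E(1)$ and $\mu(1)^2=o(\mathcal E(1))$. By \eqref{linear}, the functions $g/\sqrt{\mathcal E(1)}$ and their horizontal derivatives are bounded in $L^2(B_4)$. A subsequence converges in $L^2(B_3)$ to a solution $v$ of \eqref{contact}.

By Lemma \ref{contactpoly}, $v$ is a polynomial. Its component $v_{\ge j}$ vanishes on half of $B_1$, and so everywhere. If $v_i=0$ and $2\le i\le j$, then \eqref{contact} says that $v_{i-1}$ is central, so $v_{i-1}=0$. Thus $v=0$. Lemma \ref{cacc} now gives $\mathcal E(1)\le(Cr+o(1))\mathcal E(1)$ for every $r$. This is false for small $r$.
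\end{proof}

\subsection{Proof of Proposition \ref{pos}}

We take difference quotients in a central direction, as in Capogna's regularity theory \cite{C}, and produce a weak contact field, as in \cite{OW,Le}.

Let $F$ be an $L$-map. We may assume that it fixes the identity. Let $0\ne Z\in V_j$ be central. For $t>0$, the maps $\phi^t=F\circ\ell_{\exp tZ}\circ F^{-1}$ are uniformly quasisymmetric $L$-maps, and $\det d\phi^t>0$ by (Q1). Let $g^t$, $\mathcal E_t$ and $\mu_t$ be the associated quantities. In this proof constants may depend on $F$.

For $R\ge1$ put $R'=\operatorname{diam}F^{-1}(B_R)$. This is bounded away from zero. Translation by $\exp tZ$ moves every point by the same distance $Ct^{1/j}$. So by quasisymmetry, $\sup_{B_{4R}}|\delta_{1/R}g^t|\to0$ as $t\to0$, uniformly in $R\ge1$. With (Q2), this also shows that $\mathcal E_t(R)$ is bounded.

Moreover, $d(\phi^t(F(q)),F(q))^\nu\le C|F(B(q,t^{1/j}))|$. The mean of the right side over $q\in B_{R'}$ is at most $C(Rt^{1/j}/R')^\nu$. By Chebyshev's inequality and (Q2), $d(\phi^t(p),p)\le CRt^{1/j}$ on more than half of $B_R$. Hence $\mu_t(R)\le Ct$ for all $R\ge1$ and small $t$.

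Iterating Lemma \ref{decay} over the radii $4^iR$ gives $\mathcal E_t(R)\le Ct^2$. So a subsequence of $g^t/t$ converges weakly in $L^2_{\rm loc}$. By \eqref{linear} the limit solves \eqref{contact}, and it is therefore a polynomial. By Pansu differentiability, the component of $g^t/t$ in $V_j$ converges almost everywhere to $(d(F^{-1}))^{-1}Z$. Thus this function is a polynomial for every $L$-map $F$. Lemma \ref{growth}, with $c=-j$, shows that $L$ is good.\qed

\section{Rigidity of quasisymmetric maps}\label{proofs}

We now combine the three criteria. First we dispose of algebras with only quadratic relations. The notation is that of Section \ref{relations}, with positive roots chosen compatibly with the chamber in $\fa$. Let $\lambda$ be the restricted weight of $E$.

\begin{Le}\label{quadratic}
Suppose $\n$ is non-abelian, $V_1\otimes\C$ is $\fl$-irreducible, $\dim E=1$, all faces are abelian, and $m=1$. If $L$ is not good, then $\n$ is a Heisenberg algebra.
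\end{Le}

\begin{proof}
By Proposition \ref{serre}, $\n\otimes\C$ is the free Lie algebra on $V_1\otimes\C$ modulo the $\fl$-invariant ideal generated by the elements $[X,e_iX]$. Extend the Cartan matrix of $[\fl,\fl]\otimes\C$ by a node $0$, as follows. Put $a_{i0}=\langle\alpha_0,\alpha_i^\vee\rangle$. Put $a_{0i}=-1$ if $e_iX\ne0$, and $a_{0i}=0$ otherwise. The new diagram is connected.

Let $\mathfrak s$ be the associated Kac--Moody algebra \cite{Ka}, graded by the coefficient of $\alpha_0$. Its part of degree one is $V_1\otimes\C$, with $e_0$ corresponding to $X$, and $[e_0,[e_i,e_0]]=0$. So its part of positive degree is a quotient of $\n\otimes\C$. Hence $\mathfrak s$ is finite dimensional and simple. Conversely, $X$ and the $e_i$ satisfy the Serre relations. Thus $(\fl\ltimes\n)\otimes\C$ is a maximal parabolic subalgebra of $\mathfrak s$. In particular $V_2\otimes\C$ is $\fl$-irreducible.

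Up to an inner automorphism of $\fl\otimes\C$, complex conjugation permutes the simple root spaces and preserves the Cartan matrix. So it extends uniquely to $\mathfrak s$, and defines a real form in which $\fa$ is a maximal split subalgebra. The simple restricted roots of this real form are $\lambda$ and the simple restricted roots $\beta_i$ of $\fl$.

Let $\mu=2\lambda+\sum c_i\beta_i$ be the lowest restricted weight of $V_2$. All $c_i$ are positive, since otherwise some face would be non-abelian. Also $(\mu,\beta_i)\le0$, and
\[
 (\mu,\mu)=2(\mu,\lambda)+\sum c_i(\mu,\beta_i).
\]
So the integer $c=2(\mu,\lambda)/(\mu,\mu)$ is at least $1$.

Suppose $c\ge2$. Then $\mu$ is shorter than $\lambda$, and the root $c\mu-\lambda$ lies in the Weyl orbit of $\lambda$ and has degree at least $3$. On this orbit a simple reflection changes the degree by at most one, except when it exchanges $\pm\lambda$. So the orbit contains a root of degree $2$. This is impossible, because the extreme weight $\mu$ has maximal length among the restricted weights of $V_2$.

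Hence $c=1$, and $\mu$ is orthogonal to all $\beta_i$. So the noncompact simple ideals of $\fl$ act trivially on $V_2$. There are no compact simple ideals, since $\dim E=1$. Therefore $\dim V_2=1$. The bracket on $V_1$ is nondegenerate by irreducibility, and $\dim V_1>2$ because $m=1$. The Jacobi identity now gives $V_3=0$.
\end{proof}

\begin{Le}\label{rankone}
Suppose $N$ is rigid, $V_1\otimes\C$ is $\fl$-irreducible, $\dim E=1$, and $[\fl,\fl]$ is simple of real rank one. Let $\beta$ be the simple restricted root and let $X$ span $E$. Then $\n$ has a positive class in each of the following cases:\newline
(1) $s=2$ and $[X,eX]\ne0$ for some $e\in\fl_\beta$;\newline
(2) $\dim V_1=2$;\newline
(3) $L$ is connected.
\end{Le}

\begin{proof}
Give $\lambda$ level $0$ and $\beta$ level $1$. The part of $\n$ of level $0$ is $\R X$. So $\Lambda^3\n$ has only levels $\ge2$, and $\Lambda^4\n$ only levels $\ge3$. Hence a nonzero $3$-cycle of level $2$ is not a boundary, and it is fixed by $U^-$. If it has restricted weight $w\lambda+2\beta$, it is positive provided that it is fixed by $M$ and $w\langle\lambda,\beta^\vee\rangle+4\ne0$.

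(1) Let $(f_a)$ be an orthonormal basis of $\fl_\beta$ for an $M$-invariant inner product. The vectors $f_aX$ are linearly independent, so
\[
 T=\sum_aX\wedge f_aX\wedge[X,f_aX]
\]
is a nonzero cycle. It is fixed by $M$, which acts on $X$ by signs. Here $w=4$. If $\langle\lambda,\beta^\vee\rangle=-1$, then $\dim V_1=2$ and $N$ is Heisenberg, which is excluded.

(2) Here $\fl=\mathfrak{gl}_2(\R)$. Let $0\ne e\in\fl_\beta$ and $Y_i=(\ad X)^{i-1}eX$, and let $Y_q$ be the last nonzero one. Since $N$ is rigid, $q\ge3$. Applying $e$ to $Y_{q+1}=0$ shows that the bracket kills
\[
 \sum_{i=0}^{q-2}(\ad X)^i(Y_1\wedge Y_{q-i}).
\]
This bivector is nonzero, because $Y_1\wedge Y_q$ has coefficient $q-1$. Let $S$ be its last nonzero image under the powers of $\ad X$. Then $T=X\wedge S$ is a cycle of level $2$.

On the span of the $Y_i$, the operator $\ad X$ is a single Jordan block. By the Clebsch--Gordan rule, its kernel on the exterior square lies in the degrees $2q-1,2q-3,\dots$. So $S$ has odd degree at least $q+1$. Hence $w$ is even and $w\ge6$. Thus $T$ has even degree in each of $X$ and $Y_1$, so it is fixed by $M$, and it is positive.

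(3) If $[\fl,\fl]\not\cong\mathfrak{sl}_2(\R)$, then $M$ is connected and $X\in H_1(\n)$ is positive. For $\mathfrak{sl}_2(\R)$ we need a nonzero even weight in $H_*(\n)$. The lowest weight vector of a summand containing that weight is then positive. If $\dim V_1$ is odd, $H_1(\n)$ has such a weight.

Let $\dim V_1$ be even, and let $n_{il}$ be the multiplicity of the weight $l$ in $V_i$. The graded Euler characteristic of $H_*(\n)$ is $\prod_{i,l}(1-t^iz^l)^{n_{il}}$. Its degree in $z$ is $a=\sum_{l>0}\sum_i l\,n_{il}$, and $a\ge2$ because $N$ is rigid. Let $c(t)\ne0$ be the coefficient of $z^a$. The coefficient of $z^{a-1}$ is $-c(t)\sum_in_{i1}(t^i+t^{-i})$, which is also nonzero. One of $a$ and $a-1$ is even and nonzero.
\end{proof}

\begin{Th}\label{mainbody}
Let $N$ be rigid. Let $L$ be an open subgroup of $\Aut$ that acts irreducibly on $V_1$ and preserves each isotypic component of $V_1\otimes\C$. If $L$ is connected, or if $N$ is not of spherical type, then $L$ is good.
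\end{Th}

\begin{proof}
The module $V_1\otimes\C$ has one isotypic component or two conjugate ones, so $V_1$ is isotypic. Suppose $L$ is not good. By Propositions \ref{smooth} and \ref{pos}, there is no stiff face and no positive class.

If there is no face at all, then $\fl$ has no noncompact simple ideal and $1\in H_0(\n)$ is positive. So faces exist. By Lemma \ref{stiff} they are all abelian, $\dim E\le2$, and $V_1\otimes\C$ is multiplicity free.

Suppose $V_1\otimes\C$ has two summands. Then $L$ preserves a complex structure on $V_1$, and $E$ is a complex line. The group $P$ preserves $E$ and its orientation. So a generator of $\Lambda^2E$ is a positive class in $H_2(\n)$, a contradiction.

Hence $V_1\otimes\C$ is irreducible. Then $E\otimes\C$ is irreducible under the centralizer of $\fa$ in $\fl$. This centralizer acts on $E$ by scalars plus skew maps, so $\dim E\ne2$. Thus $\dim E=1$, and $\fl$ has no compact simple ideal.

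By Lemma \ref{quadratic}, $m\ge2$. By Proposition \ref{serre}, $[X,e_iX]\ne0$ for some $i$. The root $\alpha_i$ restricts to a simple restricted root $\beta$. If $\fl$ had other simple restricted roots, we could choose $D\in\fa$ positive on them and zero on $\lambda$ and $\beta$. Its kernel would be a non-abelian face. So $[\fl,\fl]$ is simple of real rank one. By Lemma \ref{rankone}, $s\ge3$, $\dim V_1\ge3$, and $L$ is disconnected. Then $N$ is of spherical type, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{nonrigid} and \ref{reducible}, we may assume that $N$ is rigid and that $\Aut$ acts irreducibly on $V_1$. Apply Theorem \ref{mainbody} with $L=\Aut$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{component}]
By Theorem \ref{nonrigid} we may assume that $N$ is rigid. Compose $F$ with the inverse of a typical value of $dF$, which has distortion at most $\eta(1)$. We may then assume that $dF$ lies in the identity component of $\Aut$. If this component acts reducibly on $V_1$, use Theorem \ref{reducible}. Otherwise use Theorem \ref{mainbody}.
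\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (1) follows from Theorem \ref{component}. In the other cases $V_1\otimes\C$ is $\mathcal D$-irreducible, so $N$ is not of permuting type. In (3), $N$ is not of spherical type because $s=2$. In (2), real rank one forces $\dim V_1=2$. In (4), real rank one forces the split algebra to have rank at most two. Then $s\ge3$ occurs only for the grading of $G_2$ with $\dim V_1=2$. So Theorem \ref{main} applies.
\end{proof}

\end{document}
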